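\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\bm}{{\bf m}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\be}{{\bf e}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf On optimal continued fractions in}
\centerline{\bf simultaneous Diophantine approximation}
\end{Large}
\vskip+0.5cm

\begin{small}
{\bf Abstract.}\, We prove that in every dimension each irrational vector has a continued fraction expansion whose partial quotients are non-negative unimodular matrices from a fixed finite set, and whose convergents are best possible up to a constant factor.
\end{small}
\vskip+0.5cm

{\bf 1. Simultaneous approximation and continued fractions.}

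Fix $n\ge 1$ and put $d=n+1$. Let $\xi=(1,\xi_1,\dots,\xi_n)$, where $0\le \xi_j<1$ and at least one $\xi_j$ is irrational. For an integer point $\bz=(q,a_1,\dots,a_n)$ and a real $t\ge1$ we write
$$
\delta(\bz)=\max_{1\le j\le n}|q\xi_j-a_j|,\qquad
\psi_\xi(t)=\min_{\bz\in\mathbb{Z}^d,\ 1\le q\le t}\delta(\bz).
$$
Dirichlet's theorem says that $\psi_\xi(t)\le t^{-1/n}$. For a linear form $\bm=(m_0,\dots,m_n)$ we write
$$
x(\bm)=m_0+m_1\xi_1+\dots+m_n\xi_n,\qquad h(\bm)=(m_1^2+\dots+m_n^2)^{1/2}.
$$

By an {\it expansion} of $\xi$ we mean an infinite sequence of matrices
$$
M_0=I,\qquad M_\nu=A_1A_2\cdots A_\nu,
$$
such that all vectors $M_\nu^{-1}\xi$ have non-negative coordinates. Here the {\it partial quotients} $A_\nu\in GL_d(\mathbb{Z})$ have non-negative entries and are not permutation matrices. The columns of the $M_\nu$ are the {\it convergents}. Geometrically, an expansion is a decreasing sequence of unimodular cones containing $\xi$. For $n=1$ the Euclidean algorithm gives the following classical fact.

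{\bf Proposition 1.}\, {\it If $n=1$, then $\xi$ has an expansion with partial quotients
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
in which every value $\psi_\xi(t)$ is attained at a convergent.}

A basic problem on multidimensional continued fractions is to keep unimodularity, positivity and the quality of approximation together when $n\ge 2$ (see \cite{Br,Ch,Sch}). Our main result shows that this can be done for every $n$ and every $\xi$, with the loss of a constant factor only.

{\bf Theorem 1.}\, {\it For every $n$ there exist a finite set of matrices ${\cal A}$ and a constant $C\ge1$ such that every $\xi$ has an expansion with all $A_\nu\in{\cal A}$ which satisfies the following for $1\le k\le d$.

{\rm (a)} Let $0<R\le Q$. If there exist $k$ linearly independent integer points with $|q|\le Q$ and $\delta(\bz)\le R$, then some $M_\nu$ has $k$ columns with
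$$
0\le q\le CQ,\qquad \delta(\bz)\le CR .
$$

{\rm (b)} Let $0<L\le H$. If there exist $k$ linearly independent integer forms with $h(\bm)\le H$ and $|x(\bm)|\le L$, then some $M_\nu^{-1}$ has $k$ rows with
$$
h(\bm)\le CH,\qquad 0\le x(\bm)\le CL .
$$}

The case $k=1$ gives analogues of the theorems of Dirichlet and Legendre.

{\bf Corollary 1.}\, {\it For every $t\ge 1$ there is a convergent with $1\le q\le Ct$ and $\delta(\bz)\le C\psi_\xi(t)\le Ct^{-1/n}$.}

{\bf Corollary 2.}\, {\it An integer point $\bz$ with $q\ge 2$ and $\delta(\bz)<\psi_\xi(q-1)/(2C)$ is a convergent.}

The case $k=d$ is related to a question of N. Chevallier. Let $R(M)$ be the largest value of $\delta$ on the columns of $M$. N. Moshchevitin \cite{Mo} showed for $n=2$ that no rate of decay of $R(M)$ over unimodular matrices can be prescribed for all $\xi$ at once. By Theorem 1, whatever rate is possible for a given $\xi$ is attained, up to the constant $C$, along a single expansion.

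Earlier constructions are of two kinds.

The first kind produces expansions in the above sense. It includes the algorithms of Jacobi--Perron, Brun and Selmer \cite{Sch}. Computations in \cite{BST} indicate that in high dimension these three do not even give $R(M_\nu)\to0$ for typical $\xi$. Grabiner \cite{Gr} proved that no algorithm based on Farey nets gives $R(M_\nu)\to0$ for all totally irrational $\xi$. The closest positive result is due to Brentjes \cite{Br}, whose algorithm finds all Euclidean best approximations when $n=2$. For $n\ge3$ we know of no earlier algorithm of this kind that has been proved to reach the order $t^{-1/n}$ for every $\xi$.

The second kind rests on lattice reduction; see \cite{FF,Ju,La,KLM}. In particular, the geodesic algorithm of Lagarias \cite{La} gives unimodular bases of optimal quality. However, the transition matrices of these algorithms may have entries of both signs, and the cones need not be nested or contain $\xi$.

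Our expansion retains three more properties of ordinary continued fractions. Recall that $\xi$ is {\it badly approximable} if $\inf_{t\ge1} t^{1/n}\psi_\xi(t)>0$.

{\bf Theorem 2.}\, {\it The expansion constructed in the proof of Theorem 1 has the following properties.

{\rm (a)} If $1,\xi_1,\dots,\xi_n$ are linearly independent over $\mathbb{Z}$, then $R(M_\nu)\to0$.

{\rm (b)} Otherwise, for all large $\nu$, some rows of $M_\nu^{-1}$ form a basis of the lattice of integer relations between $1,\xi_1,\dots,\xi_n$.

{\rm (c)} The vector $\xi$ is badly approximable if and only if there is $N$ such that all products $A_{\nu+1}\cdots A_{\nu+N}$ have strictly positive entries.}

Part (a) extends Theorem 2 of \cite{Mo} to nested cones and to all dimensions. For $n=1$ the condition in (c) corresponds to bounded partial quotients.

We make no attempt to optimize $C$. Unlike Brentjes, we do not show that elementary matrices suffice as partial quotients. Also, as in the reduction algorithms, a step depends on more than the remainder $M_\nu^{-1}\xi$.

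The family of norms used below goes back to Hermite and is the one in \cite{La}. Following all successive minima along such a family is the point of view of Schmidt and Summerer \cite{SS}, and recursion on the dimension appears in \cite{FF}. What has to be added is a way of changing a reduced basis without losing positivity.

Sections 2--5 contain the proof of Theorem 1 and of its corollaries. Section 6 is devoted to Theorem 2.

\vskip+0.3cm
{\bf 2. Lemmas.}

Constants implied by $\ll$ and $\asymp$ depend only on $d$ and on the parameters shown as subscripts.

Let $\Lambda$ be a Euclidean lattice of rank $r\le d$ with successive minima $\mu_1\le\dots\le\mu_r$. Let $\mu_j^*$ be the minima of the dual lattice $\Lambda^*$. We use the theorems of Minkowski and Mahler (see \cite{Ca}, Chapters V and VIII):
\begin{equation}\label{MM}
\mu_1\cdots\mu_r\asymp\det\Lambda,\qquad 1\le\mu_j\mu^*_{r+1-j}\ll1,
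\end{equation}
and $\Lambda$ has a basis whose $j$-th vector has norm $\ll\mu_j$. If a basis satisfies $\|\bm_j\|\le K\mu_j$ for all $j$, then by Hadamard's inequality its dual basis satisfies
\begin{equation}\label{dual}
\|\bg_j\|\le (\det\Lambda)^{-1}\prod_{i\ne j}\|\bm_i\|\ll_K \mu_j^{-1}.
\end{equation}

We work with linear forms and return to points in Section 5. For $t\ge1$ put
$$
\|\bm\|_t=\bigl(h(\bm)^2+t^2x(\bm)^2\bigr)^{1/2},\qquad
\theta_t(\bm)=\frac{t\,x(\bm)}{\|\bm\|_t}.
$$
We call $t$ the time. For $T\ge1$ we have
\begin{equation}\label{mono}
\|\bm\|_t\le\|\bm\|_{Tt}\le T\|\bm\|_t .
\end{equation}
If $\bm\ne0$ and $x(\bm)\ge0$, then
\begin{equation}\label{w}
\theta_t(\bm)=\bigl(1+w(\bm)^2/t^2\bigr)^{-1/2},\qquad\text{where } w(\bm)=h(\bm)/x(\bm)\in[0,\infty].
\end{equation}

{\bf Lemma 1.}\, {\it Let $\bm,\bm'$ be non-zero forms with $x(\bm),x(\bm')\ge0$, and let $B\ge1$. The function $\theta_t(\bm)$ does not decrease. If $\theta_t(\bm)\le B\theta_t(\bm')$ at some time, then the same holds at all later times.}

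Proof.\, The first claim is clear from (\ref{w}). The second is trivial if $x(\bm)=0$. Otherwise $x(\bm')>0$, and the inequality is equivalent to $w(\bm')^2-B^2w(\bm)^2\le(B^2-1)t^2$. $\Box$

\vskip+0.2cm
From now on $\Lambda$ is a lattice of integer forms of rank $r$, where $1\le r\le d$, and $E$ is its real span. We denote by $\mu_j(t)$ and $\det_t\Lambda$ its minima and its covolume for the norm $\|\cdot\|_t$. Let $\Theta_t$ be the maximum of $\theta_t$ on $E\setminus\{0\}$. We say that $\Lambda$ is {\it active} at time $t$ if $\Theta_t\ge1/2$. By Lemma 1 it is then active at all later times.

For an active lattice, let $\be=\be_t$ be the unit vector of $E$ at which this maximum is attained. If $\langle\cdot,\cdot\rangle$ is the scalar product at time $t$, then
\begin{equation}\label{e}
\theta_t(\bm)=\Theta_t\,\frac{\langle\bm,\be\rangle}{\|\bm\|_t},\qquad \bm\in E\setminus\{0\}.
\end{equation}
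When the time is fixed, we use this scalar product to regard $\Lambda^*$ as a lattice in $E$.

{\bf Lemma 2.}\, {\it If $\Lambda$ is active at time $t$ and $T\ge1$, then $\det_{Tt}\Lambda\ge\frac T2\det_t\Lambda$.}

Proof.\, The two quadratic forms differ by the form $(T^2-1)t^2x^2$ of rank one. Hence the ratio of their determinants is $1+(T^2-1)\Theta_t^2\ge T^2/4$. $\Box$

\vskip+0.2cm
{\bf Lemma 3.}\, {\it There exist positive constants $D$ and $c$, depending only on $d$, with the following property. Let $\Lambda$ be active at time $t'$, and let $\mu_r(t'')\ge D\mu_r(t')$ for some $t''>t'$. Then at some time $t\in[t',t'']$ a shortest non-zero vector $\bg$ of $\Lambda^*$ satisfies
\begin{equation}\label{steep}
|\langle\bg,\be\rangle|\ge c\,\|\bg\|_t .
\end{equation}}

Proof.\, Here we regard the elements of $\Lambda^*$ as fixed linear functionals on $E$. Their norms do not increase with time. So $f(t)=\mu_1^*(t)$ is continuous and non-increasing. If $D$ is large, (\ref{MM}) gives $f(t'')\le f(t')/2$. After decreasing $t''$ we may assume that equality holds.

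A functional which is shortest at some time in $[t',t'']$ has norm at most $2f(t'')$ at time $t''$. By the usual packing argument there are at most $5^d$ such functionals.

Let $\bg$ be one of them, and let $t_\bg$ be the first time in $[t',t'']$ at which it is shortest. Let $\phi_\bg$ be the angle between $\bg$ and $\be$ at that time. The restriction of $\bg$ to $E\cap\{x=0\}$ has norm $f(t_\bg)\sin\phi_\bg$, and this norm does not depend on time. Thus whenever $\bg$ is shortest, the value of $f$ lies in the interval
$$
[\,f(t_\bg)\sin\phi_\bg,\ f(t_\bg)\,].
$$
These intervals cover $[f(t')/2,f(t')]$. Therefore $\sin\phi_\bg\le 2^{-1/5^d}$ for some $\bg$. $\Box$

\vskip+0.2cm
{\bf Lemma 4.}\, {\it Let $\Gamma$ be a Euclidean lattice of rank $s\le d$ with all its minima in $[A^{-1},A]$. Let $\bw$ be a non-zero vector in its span. Then $\Gamma$ has a basis whose cone contains $\bw$, and whose vectors have norms $\asymp_A1$ and make angles at most $\pi/3$ with $\bw$. The vectors of the dual basis also have norms $\asymp_A1$.}

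Proof.\, A reduced basis gives a linear isomorphism $\mathbb{Z}^s\to\Gamma$ which, together with its inverse, has norm $\ll_A1$. Fix a finite fan of rational cones covering $\mathbb{R}^s$ and depending only on $A$ and $s$. Take its cones so narrow that their images under any such isomorphism have angular diameter at most $\pi/3$.

Every finite rational fan has a finite refinement by unimodular cones (\cite{Fu}, Section 2.6). Fix such a refinement, and take a cone of dimension $s$ in it whose image contains $\bw$. The images of its generators form the required basis. The last claim follows from (\ref{dual}). $\Box$

\vskip+0.3cm
{\bf 3. Completion of a basis.}

In this section the time is fixed and is omitted from the notation. We complete a system of short forms to a basis whose cone contains $\be$ well inside.

{\bf Lemma 5.}\, {\it There exist constants $0<\varepsilon<1$ and $B\ge1$, depending only on $d$, with the following property. Let $\Lambda$ be active, and let a shortest non-zero vector of $\Lambda^*$ satisfy (\ref{steep}). Let $\bm_1,\dots,\bm_a$, where $0\le a<r$, be a part of a basis of $\Lambda$ with
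$$
x(\bm_i)\ge0,\qquad \|\bm_i\|\le\varepsilon\mu_r\qquad(1\le i\le a).
$$
Then it can be completed to a basis $\bm_1,\dots,\bm_r$ such that for $j>a$
\begin{equation}\label{len}
x(\bm_j)\ge0,\qquad \|\bm_j\|\le B\max(\mu_j,\|\bm_1\|,\dots,\|\bm_a\|),
\end{equation}
\begin{equation}\label{ord}
\theta(\bm_i)\le B\,\theta(\bm_j)\quad\text{for all } i<j,
\end{equation}
and such that
\begin{equation}\label{in}
\be=\sum_{j=1}^r y_j\bm_j\quad\text{with}\quad y_j\|\bm_j\|\ge B^{-1}\quad(1\le j\le r).
\end{equation}}

Proof.\, Rescale the norm so that $\mu_r=1$. Choose constants
$$
1=\eta_r>\eta_{r-1}>\dots>\eta_0>0,
$$
where each $\eta_k$ is sufficiently small in terms of $\eta_{k+1}$ and $d$. Take $\varepsilon\le\eta_0$. Put $\mu_0=0$, and let $k$ be the largest index with $\mu_k<\eta_k$. Then $0\le k<r$ and $\mu_{k+1}\ge\eta$, where $\eta=\eta_{k+1}$.

Let $U$ be the span of $k$ independent vectors attaining the first $k$ minima. Let $V$ be its orthogonal complement in $E$, and write $\be=\be_U+\be_V$. Every vector of $\Lambda$ of norm less than $\eta$ lies in $U$. In particular, $\bm_1,\dots,\bm_a\in U$ and $a\le k$.

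{\it The vectors in $U$.} Let $a<j\le k$, and suppose that $\bm_1,\dots,\bm_{j-1}$ have been chosen. There is a vector of $\Lambda\cap U$ of norm at most $\mu_j$ outside their span. Hence there is $\bw\in\Lambda\cap U$ such that $\bm_1,\dots,\bm_{j-1},\bw$ is a part of a basis and
$$
\|\bw\|\le\mu_j+\sum_{i<j}\|\bm_i\|.
$$
Choose its sign so that $x(\bw)\ge0$. If $j=1$, put $\bm_1=\bw$. Otherwise let $\bv$ be the one among $\bm_1,\dots,\bm_{j-1}$ with the largest value of $\theta$, and put
$$
\bm_j=\bw+\bigl\lceil\|\bw\|/\|\bv\|\bigr\rceil\,\bv .
$$
Then $\theta(\bm_j)\ge\theta(\bv)/2$ and $\|\bm_j\|\le2\|\bw\|+\|\bv\|$. We obtain a basis of $\Lambda\cap U$ which satisfies (\ref{len}) and (\ref{ord}), and $\sum_{i\le k}\|\bm_i\|\ll\eta_k$.

{\it The projections to $V$.} Let $\Lambda_V$ be the projection of $\Lambda$ to $V$. Each of its vectors has a lift to $\Lambda$ at distance at most $d\eta_k$. So all minima of $\Lambda_V$ lie in $[\eta/2,1]$. Its dual lattice is $\Lambda^*\cap V$, whose minima are $\asymp_\eta1$ by (\ref{MM}).

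A shortest vector of $\Lambda^*$ has norm $\ll1$. Its scalar products with $\bm_1,\dots,\bm_k$ are integers of size $\ll\eta_k$, so they vanish. This vector therefore lies in $V$, and (\ref{steep}) gives $\|\be_V\|\ge c$.

Apply Lemma 4 to $\Lambda^*\cap V$ and $\be_V$. Let $\bg_{k+1},\dots,\bg_r$ be the resulting basis, and let $\bp_{k+1},\dots,\bp_r$ be the dual basis of $\Lambda_V$. Put $y_j=\langle\bg_j,\be\rangle$ for $j>k$. Then
$$
\be_V=\sum_{j>k}y_j\bp_j,\qquad y_j\asymp_\eta1,\qquad\|\bp_j\|\asymp_\eta1,\qquad\langle\bp_j,\be\rangle\ge0 .
$$
Since $\sum_{j>k}y_j\langle\bp_j,\be\rangle=\|\be_V\|^2\ge c^2$, we may number these vectors so that $\langle\bp_r,\be\rangle\gg_\eta1$.

{\it The lifts.} Put
$$
\bu=\eta_k\sum_{i\le k}\frac{\bm_i}{\|\bm_i\|},\qquad
\Pi=\Bigl\{\sum_{i\le k}s_i\bm_i:\ 0\le s_i<1\Bigr\}.
$$
The set $\Pi$ is a fundamental domain of $\Lambda\cap U$. So there are unique vectors $\bm_j=\bp_j+\bu_j\in\Lambda$ with
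$$
\bu_j\in\bu+\Pi\quad(k<j<r),\qquad
\bu_r\in\frac1{y_r}\Bigl(\be_U-\bu-\sum_{k<j<r}y_j\bu_j\Bigr)-\Pi .
$$
They complete the basis of $\Lambda$, and $\|\bm_j\|\asymp_\eta1\asymp_\eta\mu_j$. We have
$$
\be-\sum_{j>k}y_j\bm_j\in\bu+y_r\Pi ,
$$
which proves (\ref{in}).

For $k<j<r$ we have $\langle\bm_j,\be\rangle\ge\langle\bu,\be\rangle\ge0$. By (\ref{e}) this gives $\theta(\bm_j)\gg_\eta\eta_k\,\theta(\bm_i)$ for all $i\le k$. For the last vector we use $\langle\be_U,\be\rangle\ge0$ and get
$$
\langle\bm_r,\be\rangle\ge\langle\bp_r,\be\rangle-O_\eta(\eta_k)\gg_\eta1 .
$$
Finally we rearrange $\bm_{k+1},\dots,\bm_r$ in increasing order of $\theta$. Now (\ref{len}) and (\ref{ord}) hold for all $j>a$. There are finitely many pairs $(r,k)$, so $\varepsilon$ and $B$ can be chosen to depend only on $d$. $\Box$

\vskip+0.3cm
{\bf 4. Chains of bases.}

Put $C_j=(2B)^j$ and $K_0=2C_d$. Let $K\ge1$. We say that an ordered basis $\bm_1,\dots,\bm_r$ of $\Lambda$ is {\it $K$-good at time $t$} if the following holds for every $j$:

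({\bf i}) $x(\bm_j)\ge0$ and $\|\bm_j\|_t\le K\mu_j(t)$;

({\bf ii}) either $\theta_t(\bm_j)\ge1/K$, or
\begin{equation}\label{flat}
h(\bm_j)\le C_j\mu_j(t)\quad\text{and}\quad\theta_t(\bm_i)\le B\,\theta_t(\bm_j)\ \text{ for all } i<j .
\end{equation}

Forms with a very small value of $\theta_t$ will be kept when the basis is changed. For this reason it is essential that the constants in (\ref{flat}) do not depend on $K$.

By (\ref{mono}) and Lemma 1, a basis which is $K$-good at time $t$ is $KT$-good on the whole interval $[t,Tt]$. Moreover, once (\ref{flat}) holds, it holds at all later times.

A {\it $K$-chain} is a finite or infinite sequence of bases ${\cal B}_0,{\cal B}_1,\dots$ of $\Lambda$ together with times $\tau_0\le\tau_1\le\dots$, subject to two conditions. The basis ${\cal B}_i$ is $K$-good on $[\tau_i,\tau_{i+1}]$, and every vector of ${\cal B}_i$ has non-negative coordinates in ${\cal B}_{i+1}$. For an infinite chain we also require that $\tau_i\to\infty$.

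{\bf Lemma 6.}\, {\it For every $K$ there exists $K'=K'(K,d)$ with the following property. If $\Lambda$ is active at time $t_0$, then every basis which is $K$-good at time $t_0$ begins an infinite $K'$-chain with $\tau_0=t_0$.}

Proof.\, We use induction on the rank $r$. If $r=1$, we keep the same basis forever. Let $r\ge2$. For $0\le k\le r-1$ we prove the following statement by a second induction on $k$.

\vskip+0.1cm
$({\bf P}_k)$\, {\it Let $\Lambda$ be active at time $t_0$. Suppose that the basis $\bm_1,\dots,\bm_r$ is $K$-good at time $t_0$ and that
\begin{equation}\label{top}
\mu_r(t_0)\le K\mu_{k+1}(t_0).
\end{equation}
Then this basis begins a finite $O_K(1)$-chain which ends at a time $t\ge2t_0$ with a basis that is $K_0$-good at time $t$.}
\vskip+0.1cm

Condition (\ref{top}) always holds for $k=r-1$. So the lemma follows if we apply $({\bf P}_{r-1})$ once with $K$ and then repeatedly with $K_0$.

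To prove $({\bf P}_k)$, take $S_0$ sufficiently large in terms of $K$ and $d$, and put
$$
\rho=r^2+r+1,\qquad T=S_0^{\rho^{r+1}},\qquad t_1=Tt_0,\qquad K_1=KT .
$$
The given basis is $K_1$-good on $[t_0,t_1]$. By (\ref{mono}) and (\ref{top}),
\begin{equation}\label{top1}
\mu_r(t_1)\le K_1\mu_{k+1}(t_1).
\end{equation}
There are three cases.

\vskip+0.2cm
{\bf (A)} {\it We have $\theta_{t_1}(\bm_i)\le1/2$ for all $i\le k$.} This includes the case $k=0$.

For $i\le k$ and $t\in[t_0,t_1]$ we have $\|\bm_i\|_t\le2h(\bm_i)$. Hence $\mu_i(t)\le2K\mu_i(t_0)$. Lemma 2, (\ref{MM}) and (\ref{top}) now give
$$
\mu_r(t)^{r-k}\ge\prod_{j>k}\mu_j(t)\gg_K\frac t{t_0}\prod_{j>k}\mu_j(t_0)\gg_K\frac t{t_0}\,\mu_r(t_0)^{r-k}.
$$
Therefore
\begin{equation}\label{grow}
\mu_r(t)\gg_K(t/t_0)^{1/r}\mu_r(t_0),\qquad t_0\le t\le t_1 .
\end{equation}

Consider the $r+1$ disjoint open intervals $(t_0S,\,t_0S^\rho)$ with $S=S_0^{\rho^i}$, $0\le i\le r$. One of them contains none of the $r$ numbers $w(\bm_j)$. Fix the corresponding $S$, and put
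$$
t'=t_0S^r,\qquad t''=t_0S^{\rho-1}.
$$
By (\ref{mono}) we have $\mu_r(t')\le S^r\mu_r(t_0)$, and by (\ref{grow}) we have $\mu_r(t'')\gg_KS^{r+1}\mu_r(t_0)$. So Lemma 3 gives a time $t\in[t',t'']$ at which (\ref{steep}) holds.

By the choice of $S$, each $j$ satisfies either $w(\bm_j)\ge St$ or $w(\bm_j)\le t/S$. By (\ref{w}), accordingly,
\begin{equation}\label{two}
\theta_t(\bm_j)\le S^{-1}\qquad\text{or}\qquad\theta_t(\bm_j)\ge1-S^{-2}.
\end{equation}
Suppose that $j$ is of the first type. Then $\theta_{t_0}(\bm_j)<1/K$, so (\ref{flat}) holds at time $t_0$, and hence at time $t$. Thus $\theta_t(\bm_i)\le B/S$ for $i<j$, and these indices are of the first type too. So the indices of the first type are $1,\dots,a$ for some $a\ge0$.

For $j\le a$ we obtain from (\ref{flat}) and (\ref{grow}) that
$$
\|\bm_j\|_t\le2h(\bm_j)\le2C_j\mu_j(t_0)\le\varepsilon\mu_r(t).
$$
In particular, $a<r$. We apply Lemma 5 at time $t$ and get a new basis
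$$
\bm_1,\dots,\bm_a,\bm'_{a+1},\dots,\bm'_r .
$$
By (\ref{len}) we have $\|\bm_j'\|_t\le2BC_a\mu_j(t)\le C_j\mu_j(t)$ for $j>a$. Together with (\ref{ord}), this shows that every vector of the new basis satisfies (\ref{flat}). The new basis is therefore $K_0$-good at time $t$.

By (\ref{in}), the $j$-th coordinate of $\be$ in the new basis is $\gg1/\mu_j(t)$. By (\ref{dual}), the $j$-th coordinate functional has norm $\ll1/\mu_j(t)$. So there is $\phi=\phi(d)>0$ such that every non-zero vector of $E$ making an angle at most $\phi$ with $\be$ has positive coordinates. By (\ref{e}) and (\ref{two}), this applies to the old vectors $\bm_{a+1},\dots,\bm_r$. Hence the old basis and the new basis form the required chain.

\vskip+0.2cm
{\bf (B)} {\it We have $k\ge1$ and $\mu_{k+1}(t_1)\le K_1\mu_k(t_1)$.}

Then $\mu_r(t_1)\le K_1^2\mu_k(t_1)$ by (\ref{top1}). We keep the basis until time $t_1$, and apply $({\bf P}_{k-1})$ with the constant $K_1^2$.

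\vskip+0.2cm
{\bf (C)} {\it Neither {\rm(A)} nor {\rm(B)} holds.}

Now $k\ge1$. Put $\Gamma=\mathbb{Z}\bm_1+\dots+\mathbb{Z}\bm_k$ and $H=\mu_{k+1}(t_1)$. Since (B) fails, $\|\bm_i\|_{t_1}<H$ for $i\le k$. It follows that every vector of $\Lambda\setminus\Gamma$ has norm at least $H$ at all times $t\ge t_1$. Since (A) fails, some vector $\bv$ among $\bm_1,\dots,\bm_k$ has $\theta_{t_1}(\bv)>1/2$. So $\Gamma$ is active at time $t_1$.

By Lemma 2 there is a time $t_2>t_1$ at which the last minimum of $\Gamma$ equals $H$. On $[t_1,t_2]$ the minima of $\Gamma$ coincide with the first $k$ minima of $\Lambda$. In particular, $\bm_1,\dots,\bm_k$ is a $K_1$-good basis of $\Gamma$ at time $t_1$.

Since $k<r$, the induction on the rank gives a $K_2$-chain for $\Gamma$ which begins with this basis, where $K_2\ll_K1$. We stop this chain at time $t_2$. By repeating bases we may assume that $\tau_{i+1}\le2\tau_i$. Denote its bases by ${\cal B}_i$. Let $\Pi_i$ be the set of vectors whose coordinates in ${\cal B}_i$ lie in $[0,1)$.

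We now complete each ${\cal B}_i$ to a basis of $\Lambda$. For $l>k$ write
$$
\bm_l=\bw_l+\gamma_l\bv,\qquad\gamma_l=x(\bm_l)/x(\bv)\ge0 .
$$
Then $x(\bw_l)=0$, so the norm of $\bw_l$ does not depend on time. Since $\theta_{t_1}(\bv)>1/2$, we have
$$
\|\gamma_l\bv\|_{t_1}\le2\|\bm_l\|_{t_1},\qquad \|\bw_l\|_{t_1}\le3\|\bm_l\|_{t_1}.
$$
Define $\bm_l^{(i)}$ to be the unique point of $\bm_l+\Gamma$ in the set
$$
\bw_l+\frac{t_1}{\tau_i}\gamma_l\bv+\Pi_i .
$$
These vectors complete ${\cal B}_i$ to a basis of $\Lambda$, and $\bm_l^{(0)}=\bm_l$.

We check the condition on coordinates. The vector $\bv$ and the set $\Pi_i$ lie in the cone of ${\cal B}_{i+1}$, and $\tau_i\le\tau_{i+1}$. So all coordinates of $\bm_l^{(i)}-\bm_l^{(i+1)}$ in ${\cal B}_{i+1}$ are greater than $-1$. They are integers, and hence non-negative.

We check that the bases are good. Since $H\le\|\bm_l\|_{t_1}$, we have
\begin{equation}\label{lift}
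\|\bm_l^{(i)}\|_{\tau_i}\le5\|\bm_l\|_{t_1}+kK_2H\ll_K\|\bm_l\|_{t_1}\ll_K\mu_l(t_1).
\end{equation}
Also $\tau_i\,x(\bm_l^{(i)})\ge t_1x(\bm_l)$. Condition ({\bf ii}) at time $t_1$ and the inequality $\theta_{t_1}(\bv)>1/2$ then give
$$
\theta_{\tau_i}(\bm_l^{(i)})\gg_K\theta_{t_1}(\bm_l)\ge\min\Bigl(\frac1{K_1},\frac1{2B}\Bigr).
$$
Thus the added vectors satisfy ({\bf i}) and the first alternative of ({\bf ii}) on $[\tau_i,\tau_{i+1}]$, with a constant $O_K(1)$. The first $k$ vectors satisfy ({\bf i}) and ({\bf ii}) for $\Lambda$ because they do so for $\Gamma$.

We have obtained an $O_K(1)$-chain for $\Lambda$ which ends at time $t_2$. By (\ref{lift}) and (\ref{top1}),
$$
\mu_r(t_2)\ll_K\mu_r(t_1)\le K_1H=K_1\mu_k(t_2).
$$
So we can continue by $({\bf P}_{k-1})$ with a constant $O_K(1)$. This proves $({\bf P}_k)$ and the lemma. $\Box$

\vskip+0.3cm
{\bf 5. Proof of Theorem 1.}

Let $\Lambda$ be the lattice of all integer forms. It is active at all times, since $\theta_t(1,0,\dots,0)=1$. At time $1$ all its minima are at least $1$, and the standard basis vectors have norms at most $\sqrt2$. So the standard basis, arranged in increasing order of $\theta_1$, is $2$-good. By Lemma 6 it begins an infinite $O(1)$-chain.

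We split each step of this chain into steps from a finite set. Let $(\bm_i)$ and $(\bm_j')$ be consecutive bases, and let $t$ be the time of the change. By (\ref{dual}),
$$
\bm_i=\sum_ja_{ij}\bm_j',\qquad0\le a_{ij}\le G\,\mu_i(t)/\mu_j(t),
$$
where $G\ge1$ depends only on $d$. Cut $\{1,\dots,d\}$ into blocks at the places where $\mu_{j+1}(t)>G\mu_j(t)$. Then the matrix $(a_{ij})$ is block lower triangular. Its diagonal blocks are unimodular, with entries at most $G^d$.

We treat the blocks in increasing order. When a block is reached, the vectors of the earlier blocks are already the new ones. For each $i$ in the block and each $j$ in an earlier block, we subtract $\bm_j'$ from $\bm_i$ one copy at a time, $a_{ij}$ times. Then we replace the vectors of the block by the new ones, all at once.

At each of these operations the preceding basis is expressed through the following one by a non-negative unimodular matrix with entries at most $G^d$. The $i$-th vector of every intermediate basis is either $\bm_i'$ or a sum $\sum_ja'_{ij}\bm_j'$ with $0\le a'_{ij}\le a_{ij}$. So it has $x\ge0$ and norm $\ll\mu_i(t)$.

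We omit the operations which only permute the vectors. Let $M_\nu^{-1}$ be the matrix whose rows form the $\nu$-th remaining basis, ordered so that $M_0=I$. Then $M_\nu^{-1}\xi$ has non-negative coordinates, and $M_{\nu-1}^{-1}=A_\nu M_\nu^{-1}$. Here $A_\nu$ belongs to the finite set ${\cal A}$ of non-negative unimodular matrices with entries at most $G^d$, other than permutation matrices.

The norm on points which is dual to $\|\cdot\|_t$ is
$$
|\bz|_t=\Bigl(\frac{q^2}{t^2}+\sum_{j=1}^n(q\xi_j-a_j)^2\Bigr)^{1/2}.
$$
Let $\lambda_j(t)$ be the minima of $\mathbb{Z}^d$ for this norm. Our construction, together with (\ref{dual}) and (\ref{MM}), gives times $1=t_0\le t_1\le\dots$ with the following property. Let $t\in[t_\nu,t_{\nu+1}]$, and number the rows $\bm_j$ of $M_\nu^{-1}$ and the columns $\bz_j$ of $M_\nu$ in increasing order of their norms. Then
\begin{equation}\label{main}
\|\bm_j\|_t\ll\mu_j(t),\qquad|\bz_j|_t\ll\lambda_j(t)\qquad(1\le j\le d).
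\end{equation}

Only finitely many changes occur in a bounded time. On the other hand, $\lambda_1(t)\ll t^{-1/d}$, while $|\bz|_t\ge\delta(\bz)>0$ for every non-zero integer point. So no matrix is kept forever. Hence $(M_\nu)$ is an expansion and $t_\nu\to\infty$.

Under the hypothesis of (a) we have $\lambda_k(t)\le\sqrt d\,R$ for $t=Q/R$. Under the hypothesis of (b) we have $\mu_k(t)\le\sqrt2\,H$ for $t=H/L$. In both cases (\ref{main}) gives the conclusion. $\Box$

\vskip+0.2cm
Proof of Corollary 1.\, Apply (a) with $k=1$, $Q=t$ and $R=\psi_\xi(t)$. If the column obtained has $q=0$, then $C\psi_\xi(t)\ge1$, and we take the first column of $M_0$ instead. $\Box$

\vskip+0.2cm
Proof of Corollary 2.\, By (a) there is a convergent $\bz'$ with $0\le q'\le Cq$ and $\delta(\bz')\le C\delta(\bz)$. Put $s=\lfloor q'/q\rfloor$. The point $\bz'-s\bz$ has its first coordinate in $[0,q-1]$, and
$$
\delta(\bz'-s\bz)\le2C\delta(\bz)<\psi_\xi(q-1)<1 .
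$$
Hence $\bz'=s\bz$. A convergent is primitive, so $s=1$. $\Box$

\vskip+0.3cm
{\bf 6. Proof of Theorem 2.}

Let $k\ge0$ be the rank of the lattice of integer forms with $x(\bm)=0$. The least norm $\|\bm\|_t$ of an integer form with $x(\bm)\ne0$ tends to infinity with $t$.

If $k=0$, then $\mu_1(t)\to\infty$. By (\ref{main}) and (\ref{MM}) we get $R(M_\nu)\ll\lambda_d(t_\nu)\ll1/\mu_1(t_\nu)$, which proves (a).

If $k\ge1$, then $\mu_k(t)$ is bounded. By (\ref{main}), for large $\nu$ the $k$ shortest rows of $M_\nu^{-1}$ are relations. They are a part of a basis of $\mathbb{Z}^d$, so they generate all relations. This proves (b).

We turn to (c). We have $|\bz|_t^d\ge|q|\,\delta(\bz)^n/t$, and for $q\ne0$ the two sides are comparable when $t=|q|/\delta(\bz)$. This gives the familiar criterion: $\xi$ is badly approximable if and only if
\begin{equation}\label{bad}
\lambda_1(t)\gg_\xi t^{-1/d}\qquad(t\ge1).
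\end{equation}

Suppose that (\ref{bad}) holds. By (\ref{MM}), all $\lambda_j(t)$ are $\asymp_\xi t^{-1/d}$ and all $\mu_j(t)$ are $\asymp_\xi t^{1/d}$. Let $\nu<\nu'$, $t=t_\nu$ and $t'=t_{\nu'}$. Let $\bm$ be a row of $M_\nu^{-1}$ and $\bz$ a column of $M_{\nu'}$. By (\ref{main}),
$$
h(\bm)\ll_\xi t^{1/d},\qquad\delta(\bz)\ll_\xi (t')^{-1/d}.
$$
For $1\le T\le t'$ we also have
$$
\|\bm\|_{Tt}\gg_\xi(Tt)^{1/d},\qquad|\bz|_{t'/T}\gg_\xi(t'/T)^{-1/d}.
$$
Fix a large $T=T(\xi)$. If $t'\ge T$, comparison of these bounds gives $x(\bm)\gg_\xi t^{1/d-1}$ and $q\gg_\xi (t')^{1-1/d}$. The corresponding entry of $M_\nu^{-1}M_{\nu'}=A_{\nu+1}\cdots A_{\nu'}$ is
$$
q\,x(\bm)+\sum_{j=1}^nm_j(a_j-q\xi_j).
$$
The first term is $\gg_\xi(t'/t)^{1-1/d}$ and the sum is $O_\xi(1)$. So the entry is positive as soon as $t'/t$ exceeds a constant depending on $\xi$.

The matrices $M_\nu$ are distinct, since the sum of their entries increases strictly. For those with $t_\nu\in[t,2t]$, all columns satisfy $|\bz|_t\ll_\xi\lambda_1(t)$. So there are $O_\xi(1)$ of them. Thus for a suitable $N$ the ratio $t_{\nu+N}/t_\nu$ exceeds the required constant for every $\nu$.

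Conversely, suppose that all products of $N$ consecutive partial quotients are positive. Their entries are $\asymp_N1$, because ${\cal A}$ is finite. Let $\nu\ge N$. Denote by $q^{(1)},\dots,q^{(d)}$ the entries of the first row of $M_\nu$, and by $x^{(1)},\dots,x^{(d)}$ the coordinates of $M_\nu^{-1}\xi$. We have
$$
M_\nu=M_{\nu-N}A_{\nu-N+1}\cdots A_\nu,\qquad
M_\nu^{-1}\xi=A_{\nu+1}\cdots A_{\nu+N}M_{\nu+N}^{-1}\xi .
$$
Hence the $q^{(i)}$ are comparable with each other, and so are the $x^{(j)}$. Since $\sum_jq^{(j)}x^{(j)}=1$, we get $q^{(i)}x^{(j)}\gg_N1$ for all $i$ and $j$.

So $|\bz|_t\,\|\bm\|_t\gg_N1$ for every column $\bz$ of $M_\nu$ and every row $\bm$ of $M_\nu^{-1}$. By (\ref{main}), $\lambda_1(t)\mu_1(t)\gg_N1$ for $t\ge t_N$. Since $\mu_1(t)\ll t^{1/d}$, we obtain (\ref{bad}). $\Box$

\end{document}
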